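\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textbf{#1}}

\title[A short proof of the range bound for ORRW]{A short proof that once-reinforced random walk \\ has range exponent at least $d/(d+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bou-Rabee and Peres showed that once-reinforced random walk on $\Z^d$, with
$d\geq2$ and reinforcement $\beta\geq1$, visits on average at least a constant
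times $(n/\beta)^{d/(d+1)}$ sites in $n$ steps. We give a short proof that
uses only calculus, optional stopping and Markov's inequality. It follows the
potential that the visited sites generate at the position of the walker. The
same argument gives a stronger lower-tail bound and applies to site
reinforcement.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\defn{Once-reinforced random walk}, due to \citet{Davis1990}, is a
nearest-neighbor walk that prefers edges it has already used: such an edge is
$\beta$ times as likely to be chosen as an unused edge at the same site. Under
strong reinforcement, the walk on $\Z^d$ is expected to visit about
$n^{d/(d+1)}$ sites in $n$ steps. \citet{BouRabeePeres2026} established the
lower bound in this prediction, for all $d\geq2$ and $\beta\geq1$. This note
gives a shorter proof of their theorem, with the same uniformity in $\beta$.

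\subsection{Main results}\label{ssec:main-results}

Let $X_0=0$. Write $R_n\coloneqq\{X_0,\ldots,X_n\}$ for the \defn{range},
$E_n$ for the set of undirected edges $\{X_j,X_{j+1}\}$ with $0\leq j<n$, and
$\F_n$ for the $\sigma$-field generated by $X_0,\ldots,X_n$. A neighbor $y$ of
$X_n$ has weight $c_n(y)\coloneqq\beta$ if $\{X_n,y\}\in E_n$, and weight
$c_n(y)\coloneqq1$ otherwise. The law $\P_\beta$ of the walk is defined by
\begin{equation}\label{eq:law}
\P_\beta\{X_{n+1}=y\mid\F_n\}=\frac{c_n(y)}{\mu_n},
\qquad\text{where }\mu_n\coloneqq\sum_{z\sim X_n}c_n(z)\leq2d\beta\, .
\end{equation}

The following is Theorem~1.1 of \citet{BouRabeePeres2026}.

\begin{theorem}[Range lower bound]\label{thm:main}
For each $d\geq2$ there is $C=C(d)\geq1$ such that
\[
\E_\beta|R_n|\geq C^{-1}(n/\beta)^{\frac d{d+1}}
\qquad\text{for all }\beta\geq1\text{ and }n\geq0\, .
\]
\end{theorem}

Our proof also controls the probability that the range is small.

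\begin{theorem}[Lower tail]\label{thm:tail}
For each $d\geq2$ there is $C=C(d)\geq1$ such that, for all real $\beta\geq1$
and $k\geq1$ and all integers $n\geq C\beta k^{1+1/d}$,
\[
\P_\beta\{|R_n|\leq k\}
\leq\exp\Bigl(-\frac{n}{C(k^{2/d}+\beta k^{1/d})}\Bigr)\, .
\]
\end{theorem}

When $n\geq C\beta$, we may take $k=(n/(C\beta))^{d/(d+1)}$. The right side is
then at most $\exp\bigl(-\frac12\min\{\beta k^{(d-1)/d},k\}\bigr)$. This implies
Theorem~1.2 of \citet{BouRabeePeres2026}, where the exponent has order
$k^{(d-1)/d}$, and gains a factor $\min\{\beta,k^{1/d}\}$ in that exponent.

\subsection{Proof overview}\label{ssec:proof-overview}

We show that visiting $k$ sites takes expected time at most
$C\beta k^{1+1/d}$.

\medskip
\noindent\textbf{Step 1. Put a unit mass at each visited site.}
The masses in a finite set $A$ generate a potential $U_A$ with Laplacian at
least $2d$ on $A$ and gradient at most $C|A|^{1/d}$. We normalize so that a
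mass contributes zero at its own location. Then $\Phi_n=U_{R_n}(X_n)$ is
unaffected by adding the newest site to the range.

\medskip
\noindent\textbf{Step 2. Cancel the reinforcement.}
Multiply the increment of $\Phi$ by $\beta$ whenever the walk crosses a new
edge. This cancels the bias in \eqref{eq:law}, so each modified increment has
conditional mean at least one.

\medskip
\noindent\textbf{Step 3. Telescope.}
While the range has at most $k$ sites, the walk crosses at most $dk$ distinct
edges. The modified increments therefore sum to $\Phi_n$ plus at most $dk$
corrections, each of size at most $C\beta k^{1/d}$. The total is at most
$C\beta k^{1+1/d}$, and optional stopping finishes the proof.

\subsection{Related work}\label{ssec:related-work}

\subsubsection{Once-reinforced random walk}
The exponent $d/(d+1)$ was predicted for site reinforcement by
\citet{Ordemann2000}; see \citet[Section~1.3]{BouRabeePeres2026} for the
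history, including Beffara's conjecture. \citet{CollevecchioTarres2025} proved
a lower bound with exponent $d/(d+2)$.

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is that of
\citet{BouRabeePeres2026}. Their potential is the mean exit time from the set
of sites whose edges have all been crossed. It jumps when that set grows, and
most of their work goes into summing the jumps. For this they use a
Faber--Krahn bound on exit times, an identity for adding one vertex, a packing
bound for effective resistances, and a reordering of the visited sites. Our
potential has no such jumps and satisfies a uniform gradient bound, so none of
these steps is needed.

Two features of our proof come from their paper. One is the reduction to an
expected hitting time. The other is the reweighting in Step~2, which they apply
to a fixed truncated Green function in a separate estimate of the time spent at
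one site \citep[Section~8]{BouRabeePeres2026}. Dividing increments by edge
weights is an older device; compare \citet{Davis1990} and \citet{Vervoort2002}.

\subsubsection{Excited random walk}
The potential in Step~1 is taken from \citet[Section~3.3]{Qin2026}, who sums
the planar potential kernel over the range of a balanced excited walk. Qin
observes that a newly visited site contributes zero, and deduces an upper bound
of order $n/\log n$ on the expected range. The planar case of our gradient
bound \eqref{eq:gradient}, with the same proof, appears in Section~4 of that
paper. Sums of Green function gradients over the range also drive the shape
theorems for centrally excited walks of \citet{Singh2026} and
\citet{BNPS2026}.

Our contribution is to combine Qin's potential with the reweighting. To avoid
relying on Green function asymptotics, we use an explicit kernel and check it
by Taylor expansion, as is customary for Lyapunov functions \citep{MPW2017}.

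\subsection{Notation and conventions}

\begin{itemize}
\item We write $|x|$ for the Euclidean norm of a point, $|A|$ for the size of a
set, and $e_1,\ldots,e_d$ for the standard basis.
\item Adjacency in $\Z^d$ is denoted by $\sim$, and
$\Delta f(x)\coloneqq\sum_{y\sim x}(f(y)-f(x))$.
\item Throughout, $d\geq2$. Constants depend on $d$ alone. The value of $C$ may
vary between occurrences, while $K$ is fixed in Lemma~\ref{lem:set}.
\end{itemize}

\section{The potential of a finite set}\label{sec:potential}

\begin{lemma}[A subharmonic kernel]\label{lem:kernel}
There is a function $a\colon\Z^d\to\R$ such that, for all $x\sim y$ in $\Z^d$,
\[
\Delta a(x)\geq2d\one_{\{x=0\}},\qquad
|a(y)-a(x)|\leq C(1+|x|)^{1-d},\qquad
0\leq a(x)\leq C|x|^{1/d}\, .
\]
In particular, $a(0)=0$.
\end{lemma}

\begin{proof}
For $x\in\R^d$, let $\langle x\rangle\coloneqq(1+|x|^2)^{1/2}$ and
$\varphi(x)\coloneqq\int_0^{|x|^2}(1+s)^{-d/2}\,ds$. Differentiation gives
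\[
\partial_i\varphi(x)=2x_i\langle x\rangle^{-d},\qquad
\sum_{i=1}^d\partial_i^2\varphi(x)=2d\langle x\rangle^{-d-2},\qquad
|\partial_i^4\varphi(x)|\leq C\langle x\rangle^{-d-2}\, .
\]
The last bound holds because $\partial_i^4\varphi$ is a linear combination of
$x_i^{2\ell}\langle x\rangle^{-d-2-2\ell}$ for $\ell=0,1,2$. Moving $x$ by
distance at most one changes $\langle x\rangle$ by a factor of at most two. So
for $0<\eps\leq1$ and $x\in\Z^d$, Taylor's theorem gives
\[
\sum_{y\sim x}\bigl(\varphi(\eps y)-\varphi(\eps x)\bigr)
\geq(2d\eps^2-C\eps^4)\langle\eps x\rangle^{-d-2}\, ,
\]
since the terms of odd order cancel. Fix $\eps=\eps(d)$ so small that the right
side is positive, and let $a(x)\coloneqq\varphi(\eps x)/\varphi(\eps e_1)$.
Then $\Delta a\geq0$ everywhere. Also $\Delta a(0)=2d$, because $a$ is zero at
the origin and one at its neighbors. The second claim follows from
$|\partial_i\varphi(x)|\leq2\langle x\rangle^{1-d}$ and the mean value theorem,
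and the third from $0\leq\varphi(x)\leq\log(1+|x|^2)\leq C|x|^{1/d}$.
\end{proof}

One could instead take $a$ to be the \defn{classical kernel} of simple random
walk: the potential kernel for $d=2$, and $G(0)-G$ for $d\geq3$, where $G$ is
the Green function. It satisfies $\Delta a=2d\one_{\{0\}}$, and the other two
bounds are standard \citep[Theorems~4.3.1 and~4.4.4]{LawlerLimic2010}.

Define the \defn{potential} of a finite set $A\subset\Z^d$ by
\[
U_A(x)\coloneqq\sum_{z\in A}a(x-z)\, .
\]

\begin{lemma}[Bounds on the potential]\label{lem:set}
There is $K\geq1$ such that, for every finite connected $A\subset\Z^d$, every
$x\in A$ and every neighbor $y\in\Z^d$ of $x$,
\begin{align}
\Delta U_A(x)&\geq2d\, ,\label{eq:laplacian}\\
|U_A(y)-U_A(x)|&\leq K|A|^{1/d}\, ,\label{eq:gradient}\\
U_A(x)&\leq K|A|^{1+1/d}\, .\label{eq:size}
\end{align}
\end{lemma}

\begin{proof}
We sum the three bounds of Lemma~\ref{lem:kernel} over $A$. The first gives
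\eqref{eq:laplacian}, since $x\in A$. For \eqref{eq:gradient}, list $A$ as
$z_1,z_2,\ldots$ in order of distance from $x$. Then $i\leq(1+2|x-z_i|)^d$, so
\[
|U_A(y)-U_A(x)|\leq C\sum_{i=1}^{|A|}(1+|x-z_i|)^{1-d}
\leq C\sum_{i=1}^{|A|}i^{\frac1d-1}\leq C|A|^{1/d}\, .
\]
Finally, connectedness gives $|x-z|\leq|A|$ for all $z\in A$, and
\eqref{eq:size} follows.
\end{proof}

\section{The expected range}\label{sec:range}

Let $\Phi_j\coloneqq U_{R_j}(X_j)$. Since $a(0)=0$, we have $\Phi_0=0$, and the
site $X_{j+1}$ contributes nothing to $\Phi_{j+1}$. Hence
\begin{equation}\label{eq:increment}
\Phi_{j+1}-\Phi_j=U_{R_j}(X_{j+1})-U_{R_j}(X_j)\, .
\end{equation}
Define the reweighted increments
\[
\xi_j\coloneqq\frac{\beta}{c_j(X_{j+1})}\,(\Phi_{j+1}-\Phi_j)\, .
\]
Each $\xi_j$ takes finitely many values, so it is integrable. Let $N_m$ be the
set of times $0\leq j<m$ with $\{X_j,X_{j+1}\}\notin E_j$. The factor
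$\beta/c_j(X_{j+1})$ equals $\beta$ at these times and one at all other times
before $m$. Moreover,
\begin{equation}\label{eq:count}
|N_m|=|E_m|\leq d|R_m|\, .
\end{equation}

\begin{lemma}[Drift and telescoping]\label{lem:drift}
For every $j\geq0$,
\begin{equation}\label{eq:drift}
\E_\beta[\xi_j\mid\F_j]\geq1\, .
\end{equation}
For every $m\geq0$ and every real $k\geq1$,
\begin{equation}\label{eq:total}
\sum_{j<m}\xi_j\leq dK\beta k^{1+1/d}
\qquad\text{on the event }\{|R_m|\leq k\}\, .
\end{equation}
\end{lemma}

\begin{proof}
The set $R_j$ is connected and contains $X_j$. By \eqref{eq:law},
\eqref{eq:increment} and \eqref{eq:laplacian},
\[
\E_\beta[\xi_j\mid\F_j]
=\sum_{y\sim X_j}\frac{c_j(y)}{\mu_j}\cdot\frac{\beta}{c_j(y)}
\bigl(U_{R_j}(y)-U_{R_j}(X_j)\bigr)
=\frac{\beta}{\mu_j}\Delta U_{R_j}(X_j)\geq1\, .
\]
Next, telescoping gives
\begin{equation}\label{eq:telescope}
\sum_{j<m}\xi_j=\Phi_m+(\beta-1)\sum_{j\in N_m}(\Phi_{j+1}-\Phi_j)\, .
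\end{equation}
Suppose that $|R_m|\leq k$. Then $\Phi_m\leq Kk^{1+1/d}$ by \eqref{eq:size}.
The last sum has at most $dk$ terms by \eqref{eq:count}, and each is at most
$Kk^{1/d}$ by \eqref{eq:increment} and \eqref{eq:gradient}. Since
$1+d(\beta-1)\leq d\beta$, this proves \eqref{eq:total}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\coloneqq\lceil2\E_\beta|R_n|\rceil\leq3\E_\beta|R_n|$ and
$\tau\coloneqq n\wedge\inf\{j:|R_j|=k\}$, so that $|R_\tau|\leq k$. By Markov's
inequality, $|R_n|<k$ with probability at least $1/2$, and on this event
$\tau=n$. Since $\{j<\tau\}\in\F_j$, Lemma~\ref{lem:drift} gives
\[
\frac n2\leq\E_\beta\tau\leq\E_\beta\sum_{j<\tau}\xi_j
\leq dK\beta\bigl(3\E_\beta|R_n|\bigr)^{1+1/d}\, .
\]
Solving for $\E_\beta|R_n|$ proves the theorem.
\end{proof}

\section{The lower tail}\label{sec:tail}

For the tail bound, we replace the sum of the $\xi_j$ by a product, as in
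standard proofs of Bernstein-type martingale inequalities.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $L\coloneqq Kk^{1/d}$, $\theta\coloneqq(4L^2+2\beta L)^{-1}$ and
$H_j\coloneqq\{|R_j|\leq k\}$. On $H_j$, equations~\eqref{eq:increment}
and~\eqref{eq:gradient} give $|\Phi_{j+1}-\Phi_j|\leq L$, and so
$\theta|\xi_j|\leq\theta\beta L\leq1/2$. Thus
\[
Z_m\coloneqq\prod_{j<m}\one_{H_j}(1-\theta\xi_j)
\]
is nonnegative. By \eqref{eq:drift},
$\E_\beta[Z_{m+1}\mid\F_m]\leq(1-\theta)Z_m$, and hence
$\E_\beta Z_n\leq e^{-\theta n}$.

On $H_n$, all the earlier events $H_j$ occur, and \eqref{eq:total} and
\eqref{eq:count} give
\[
\sum_{j<n}\xi_j\leq d\beta kL,\qquad
\sum_{j<n}\xi_j^2\leq nL^2+dk\beta^2L^2\, .
\]
We now use $-\log(1-t)\leq t+t^2$ for $|t|\leq1/2$, together with
$\theta L^2\leq1/4$ and $\theta\beta L\leq1/2$. If $n\geq6d\beta kL$, then on
$H_n$,
\[
-\log Z_n\leq\theta\Bigl(d\beta kL+\frac n4+\frac{d\beta kL}2\Bigr)
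\leq\frac{\theta n}2\, .
\]
Markov's inequality gives
$\P_\beta(H_n)\leq e^{\theta n/2}\,\E_\beta Z_n\leq e^{-\theta n/2}$. This is
the theorem with $C=\max\{6dK,8K^2\}$.
\end{proof}

\section{Site reinforcement}\label{sec:site}

In the site-reinforced walk, \eqref{eq:law} holds with $c_n(y)=\beta$ for
$y\in R_n$ and $c_n(y)=1$ for $y\notin R_n$. Redefine $N_m$ as the set of times
$0\leq j<m$ with $X_{j+1}\notin R_j$. Then $|N_m|=|R_m|-1\leq d|R_m|$, which
replaces \eqref{eq:count}. Nothing else in Sections~\ref{sec:range}
and~\ref{sec:tail} changes, so Theorems~\ref{thm:main} and~\ref{thm:tail} hold
for this walk as well.

\section{An open question}\label{sec:questions}

We do not address the matching upper bound for large $\beta$
\citep[Problem~1]{BouRabeePeres2026}. It would follow if first crossings
typically raised the potential by an amount comparable to the bound
\eqref{eq:gradient}.

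\begin{problem}\label{prob:upper}
Define $\Phi$ using the classical kernel. For all sufficiently large $\beta$,
is there $c=c(\beta,d)>0$ such that
$\E_\beta\sum_{j\in N_n}(\Phi_{j+1}-\Phi_j)\geq c\,\E_\beta\bigl[|R_n|^{1+1/d}\bigr]$
for every $n\geq1$?
\end{problem}

For that kernel, $\E_\beta[\xi_j\mid\F_j]=2d\beta/\mu_j\leq\beta$ and
$\Phi_n\geq0$. By \eqref{eq:telescope} and Jensen's inequality, a positive
answer would give $\E_\beta|R_n|\leq C(\beta,d)\,n^{d/(d+1)}$ for $n\geq1$.

\end{document}
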